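# Quadratic Forms and the Gluing of Motivic Vanishing Cycles

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper is motivated by the construction of motivic Donaldson–Thomas invariants. Derived Lagrangian intersections and derived moduli schemes of sheaves on Calabi–Yau threefolds are $(-1)$-shifted symplectic [PTVV13]. Their truncations are *d-critical loci* [Jo15, BBJ19]: they are covered by charts identifying them with critical loci of functions $f:U\to\mathbb A^1$. Each chart has a motivic vanishing cycle $\mathrm{MF}_{U,f}$ in the monodromic Grothendieck ring $(\mathcal M^{\hat\mu},\odot)$, and one would like to glue these classes. Bussi, Joyce and Meinhardt proceed as follows.

**Construction** ([BJM19, Section 2.5 and Theorem 5.10]).

1. To a $\mu_2$-torsor $P\to X$, associate the class $\Upsilon(P)=\mathbb L^{-1/2}\odot([X]-[P])$.
2. Let $I_Y\subset\mathcal M_Y^{\hat\mu}$ be the ideal generated by the pushforwards, along all maps $X\to Y$, of the classes $\Upsilon(P\otimes Q)-\Upsilon(P)\odot\Upsilon(Q)$.
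3. On an oriented d-critical locus $X$, twist each $\mathrm{MF}_{U,f}$ by $\Upsilon$ of the torsor comparing the orientation of the chart with the given one. The resulting classes glue in $\mathcal M_X^{\hat\mu}/I_X$.

The second step is there because the identity
$$\Upsilon(P\otimes Q)=\Upsilon(P)\odot\Upsilon(Q)\tag{$\star$}$$
is left unproved in $\mathcal M^{\hat\mu}_X$. Kontsevich and Soibelman meet the same difficulty and also pass to a quotient ring [KS08, Sections 4.5 and 5]. This leaves two questions:

- Is $(\star)$ true, so that nothing is lost in the quotient?
- If it is not, can the vanishing cycles of an oriented d-critical locus still be glued in $\mathcal M^{\hat\mu}_X$, after a good choice of charts?

We answer both in the negative. The identity $(\star)$ amounts to saying that the normalized vanishing cycle $\gamma(q)$ of a quadratic form only depends on its discriminant. It turns out that $\gamma(q)$ remembers as much as it possibly can.

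**Theorem A** (Theorem 2.2.2). *Two non-degenerate quadratic forms over $X$ satisfy $\gamma(q)=\gamma(q')$ if and only if, over every residue field of $X$, they become isometric after adding sums of squares.*

We then determine exactly when $(\star)$ holds, and show that its failure survives pushforward to a point.

**Theorem B** (Theorems 3.1.1 and 3.2.2). *The identity $(\star)$ holds if and only if the quaternion algebra $(P,Q)$ splits over every residue field of $X$. The ideal $I_Y$ is non-zero for every non-empty $Y$, including the point.*

For the second question, we attach to every d-critical locus a canonical class in $\mathcal M_X^{\hat\mu}$, which differs from the vanishing cycle of each chart by $\gamma$ of its Hessian (Theorem 4.2.1). The Hessians define a cohomology class whose vanishing is sufficient for gluing (Corollary 4.2.4). An orientation is not sufficient.

**Theorem C** (Theorem 4.3.3). *There is an orientable d-critical locus $X$ of dimension $2$, which is an intersection of two smooth Lagrangians, such that no element of $\mathcal M_X^{\hat\mu}$ is Zariski locally of the form $\mathrm{MF}_{U,f}\odot\Upsilon(P)$. For every $n\ge1$, there is a d-critical locus with the same non-gluing property, covered by two charts whose Hessians differ by an $(n+1)$-fold Pfister form.*

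In particular, adding finitely many of the higher invariants of quadratic forms to the discriminant does not repair the construction.

The closest result to Theorem A that we know is due to Bachmann and Vishik [BV18], who show that the Voevodsky motive of an affine quadric determines the form. Here only a class in a Grothendieck ring is available. Kollár studied classes of conics before inverting $\mathbb L$ [Ko05]. Ekedahl showed that classes of torsors under non-special groups need not be multiplicative even after inverting it [Ek09], and Proposition 3.2.1 is an example of this kind on a surface.

Our proof borrows from the theory of motives of quadrics the idea that Tate summands measure isotropy [Vi04]. The viewpoint that the ambiguity in the choice of a chart consists of quadratic bundles comes from [Jo15] and [HHR24]. The example of Theorem C is a loop of Lagrangian subspaces with non-trivial Maslov index, in the spirit of [BL08].

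### Notations and Conventions

- The field $k$ is algebraically closed of characteristic $0$. Schemes are separated and of finite type over $k$ unless another base field is specified. Smooth schemes are taken equidimensional.
- Points are not assumed to be closed, and $k(x)$ is the residue field at $x$.
- We write $\langle a_1,\dots,a_n\rangle$ for the form $\sum a_iy_i^2$, and $\perp$ for the orthogonal sum.
- For a field $K\supset k$, we denote by $W(K)$ its Witt group. Since $-1$ is a square, $\langle1,1\rangle$ is the hyperbolic plane and $2W(K)=0$.
- We set $\widetilde W(K)=W(K)/\{0,\langle1\rangle\}$. Two forms have the same class in $\widetilde W(K)$ exactly when they become isometric after adding copies of $\langle 1\rangle$.

## 1. Motivic Vanishing Cycles

We start in Section 1.1 by recalling the rings in which we work and the properties of vanishing cycles that we need. In Section 1.2, we compute the effect of adding a quadratic form to a function.

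### 1.1. Monodromic Grothendieck Rings

We follow [BJM19, Section 2], which builds on [DL01, Lo02]. Let $\hat\mu=\lim\mu_n$. An action of $\hat\mu$ is *good* if it factors through some $\mu_n$ and every orbit lies in an affine open subset.

**Definition 1.1.1.** The group $K_0^{\hat\mu}(X)$ is generated by the isomorphism classes $[Y]$ of $X$-schemes with a good action over $X$. We impose the scissor relations, and we identify any two linear lifts to $Y\times\mathbb A^r$ of an action on $Y$. We denote by $\mathcal M_X^{\hat\mu}$ its localization at $\mathbb L=[X\times\mathbb A^1]$, and by $\mathcal M_X$ the analogous ring without actions.

We use the following facts.

- The convolution product $\odot$ makes $\mathcal M^{\hat\mu}_X$ a commutative ring with unit $1=[X]$. It agrees with the fiber product when one of the actions is trivial, and it is preserved by pullbacks.
- The class $\mathbb L^{1/2}=1-[X\times\mu_2]$ satisfies $\mathbb L^{1/2}\odot\mathbb L^{1/2}=\mathbb L$. Its $\odot$-powers are denoted by $\mathbb L^{n/2}$.
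- If $X$ is partitioned into finitely many locally closed reduced subschemes $X_i$, then $\mathcal M^{\hat\mu}_X=\prod\mathcal M^{\hat\mu}_{X_i}$. In particular, classes given on an open cover glue uniquely if they agree on overlaps.

Let $U$ be smooth and $f:U\to\mathbb A^1$. If $f$ vanishes on no component of $U$, choose a log resolution on which $f$ has divisor $\sum N_iE_i$. The motivic nearby cycle is
$$\psi_f=\sum_{J\ne\emptyset}(1-\mathbb L)^{|J|-1}[\widetilde E_J^\circ].\tag{1}$$
Here $E_J^\circ$ is the locus lying on exactly those $E_i$ with $i\in J$. Writing locally $f=\epsilon\prod_{i\in J} z_i^{N_i}$ and $m=\gcd_{i\in J}N_i$, its $\mu_m$-cover $\widetilde E^\circ_J$ is given by $w^m\epsilon=1$. We set $\psi_0=0$.

**Definition 1.1.2.** Let $X=\mathrm{Crit}(f)$. The *motivic vanishing cycle* $\mathrm{MF}_{U,f}\in\mathcal M_X^{\hat\mu}$ is the class whose restriction to $X\cap f^{-1}(c)$ is that of
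$$\mathbb L^{-\dim U/2}\odot(1-\psi_{f-c}),$$
for each critical value $c$.

**Proposition 1.1.3.**

1. *If $e:U'\to U$ is smooth of relative dimension $r$, then $\mathrm{MF}_{U',f\circ e}=\mathbb L^{-r/2}\odot e^*\mathrm{MF}_{U,f}$.*
2. *For $f:U\to\mathbb A^1$ and $g:V\to\mathbb A^1$, the sum $f\boxplus g$ on $U\times V$ satisfies*
$$\mathrm{MF}_{U\times V,f\boxplus g}=\mathrm{pr}_1^*\mathrm{MF}_{U,f}\odot\mathrm{pr}_2^*\mathrm{MF}_{V,g}.$$

The first statement follows from formula (1) by pulling back a log resolution. The second is the motivic Thom–Sebastiani theorem [DL99, Lo02], in the form stated in [BJM19, Section 2]. Neither involves the ideal $I_X$.

### 1.2. Vanishing Cycles of Quadratic Forms

**Definition 1.2.1.** A *quadratic bundle* on $X$ is a vector bundle $E$ with a non-degenerate quadratic form $q:E\to\mathbb A^1$. If it has rank $n$, we set
$$\phi(q)=[q^{-1}(0)]-[q^{-1}(1)],\qquad \gamma(q)=\mathbb L^{-n/2}\odot\phi(q).$$
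The action is trivial on $q^{-1}(0)$, and $\mu_2$ acts by $\pm1$ on $q^{-1}(1)$. We call $\gamma(q)$ the *motivic Gauss sum* of $q$.

A *constructible form* on $X$ is a finite partition into locally closed reduced subschemes, with a quadratic bundle on each. Its Gauss sum is defined piece by piece.

By definition, $\gamma$ commutes with pullbacks and $\gamma(\langle1\rangle)=1$. If $Q_q\subset\mathbb P(E)$ is the quadric of $q$, then
$$[q^{-1}(0)]=1+(\mathbb L-1)[Q_q].\tag{2}$$

**Lemma 1.2.2.** *If $X$ is smooth, then $\mathrm{MF}_{E,q}=\mathbb L^{-\dim X/2}\odot\gamma(q)$.*

*Proof.* The critical locus is the zero section, and the case $n=0$ is clear. For $n>0$, blowing up the zero section gives a log resolution. The exceptional divisor $\mathbb P(E)$ has multiplicity $2$. The strict transform of the cone, present when $n\ge2$, has multiplicity $1$ and meets it along $Q_q$.

The double cover of $\mathbb P(E)\setminus Q_q$ appearing in (1) is $q^{-1}(1)$. Therefore
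$$\psi_q|_X=[q^{-1}(1)]+(1-\mathbb L)[Q_q],$$
and (2) gives $1-\psi_q|_X=\phi(q)$. ∎

**Lemma 1.2.3.** *Let $q$ and $q'$ be constructible forms on $X$.*

1. *We have $\gamma(q\perp q')=\gamma(q)\odot\gamma(q')$.*
2. *If $[q_x]=[q'_x]$ in $\widetilde W(k(x))$ for all $x\in X$, then $\gamma(q)=\gamma(q')$.*
3. *We have $\gamma(q)\odot\gamma(q)=1$.*

*Proof.*

1. After refining the partitions, we may assume that $X$ is smooth and that both forms are bundles. Lemma 1.2.2 and the Thom–Sebastiani theorem give $\gamma(q\boxplus q')=\mathrm{pr}_1^*\gamma(q)\odot\mathrm{pr}_2^*\gamma(q')$ on $X\times X$. We pull this back to the diagonal.
2. At a generic point of a stratum, $q$ and $q'$ become isometric after adding copies of $\langle1\rangle$. The isometry extends to an open subset of the stratum, where the Gauss sums agree by the first statement. We conclude by noetherian induction.
3. The form $q\perp q$ is hyperbolic at every point, so this follows from the first two statements. ∎

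We also need to let the coefficients of the form depend on the variables of $f$.

**Proposition 1.2.4.** *Let $f:U\to\mathbb A^1$ with $U$ smooth, and let $X=\mathrm{Crit}(f)$. Let $q=\sum a_iz_i^2$ with $a_i\in\mathcal O(U)^\times$. Then $\mathrm{Crit}(f+q)=X\times\{0\}$ and*
$$\mathrm{MF}_{U\times\mathbb A^n,f+q}=\mathrm{MF}_{U,f}\odot\gamma(q|_X).$$

*Proof.* The first claim is immediate. Let $d=\dim U$ and consider
$$W=\{(u,u',z,s)\in U\times U\times\mathbb A^n\times\mathbb G_m^n\ :\ s_i^2a_i(u)=a_i(u')\text{ for all }i\}.$$
The map $e_1(u,u',z,s)=(u,(u',z))$ to $U\times(U\times\mathbb A^n)$ is étale. The map $e_2(u,u',z,s)=(u,(s_iz_i)_i)$ to $U\times\mathbb A^n$ is smooth of relative dimension $d$. By construction,
$$(f\boxplus q)\circ e_1=(f+q)\circ e_2 .$$
We compute the vanishing cycle of this function in two ways, using Proposition 1.1.3 and Lemma 1.2.2, and pull it back along $x\mapsto(x,x,0,1)$. We get
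$$\mathrm{MF}_{U,f}\odot\mathbb L^{-d/2}\odot\gamma(q|_X)=\mathbb L^{-d/2}\odot\mathrm{MF}_{U\times\mathbb A^n,f+q}.$$
Since $\mathbb L^{-d/2}$ is invertible, the result follows. ∎

## 2. Motivic Gauss Sums and the Witt Group

The goal of this section is to prove the converse of Lemma 1.2.3(2). In Section 2.1, we construct an additive invariant of $\mathcal M^{\hat\mu}_X$ for each point of $X$. In Section 2.2, we show that it recovers the Witt index of a form.

### 2.1. Counting Tate Motives

**Warning 2.1.1.** The existence of rational points on smooth projective varieties is detected modulo $\mathbb L$. This does not help us, because $\mathbb L$ has been inverted and is a zero divisor [Bo18]. We need an invariant on which $\mathbb L$ acts invertibly.

Let $F$ be a field of characteristic $0$, and write $\mathcal M_F=K_0(\mathrm{Var}_F)[\mathbb L^{-1}]$. For a smooth projective $F$-variety $Y$, let $r_i(Y)$ be the rank of the pairing
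$$\mathrm{CH}^i(Y)/2\times\mathrm{CH}_i(Y)/2\to\mathbb F_2,\qquad(\alpha,\beta)\mapsto\deg(\alpha\cap\beta).$$
This rank is finite because the pairing factors through the finite groups $H^*_{\text{ét}}(Y_{\bar F},\mathbb F_2)$.

**Lemma 2.1.2.** *There is an additive map $\tau_F:\mathcal M_F\to\mathbb Z[T^{\pm1}]$ such that $\tau_F(\mathbb La)=T\,\tau_F(a)$ and*
$$\tau_F([Y])=\sum_i r_i(Y)\,T^i$$
*for $Y$ smooth and projective. In particular $\tau_F(1)=1$, and $\tau_F([Y])=0$ if such a $Y$ has no closed point of odd degree.*

*Proof.* By [GS96, Theorem 4], there is a ring morphism from $K_0(\mathrm{Var}_F)$ to the Grothendieck ring of the additive category of Chow motives, sending a smooth projective variety to its motive. We reduce the coefficients modulo $2$. The class $\mathbb L$ goes to the invertible Tate motive $\mathbf 1(1)$, so the morphism extends to $\mathcal M_F$.

For a motive $M$, let $r_i(M)$ be the rank of the composition pairing
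$$\mathrm{Hom}(M,\mathbf 1(i))\times\mathrm{Hom}(\mathbf 1(i),M)\to\mathrm{End}(\mathbf 1(i))=\mathbb F_2 .$$
For the motive of $Y$, this is $r_i(Y)$. The function $r_i$ is additive on direct sums and satisfies $r_i(M(1))=r_{i-1}(M)$. Hence $\sum r_iT^i$ defines the required map. ∎

We take the monodromy into account through the usual twist by roots of a parameter.

**Construction 2.1.3.** Let $x\in X$, $K=k(x)$ and $F=K((t))$. The fields $F_n=K((t^{1/n}))$ form a compatible system of Galois extensions of $F$ with groups $\mu_n$. If $Y\to X$ has a good action factoring through $\mu_n$, we set
$$Y^{\mathrm{tw}}=(Y_x\times_K F_n)/\mu_n,$$
for the diagonal action. This $F$-scheme does not depend on $n$.

The construction respects the scissor relations. By Galois descent, it sends a linear lift of the action to $Y\times\mathbb A^r$ to a vector bundle of rank $r$ on $Y^{\mathrm{tw}}$, whose class is $\mathbb L^r[Y^{\mathrm{tw}}]$. We therefore get an additive map
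$$\tau_x:\mathcal M_X^{\hat\mu}\to\mathbb Z[T^{\pm1}],\qquad \tau_x([Y])=\tau_F([Y^{\mathrm{tw}}]),$$
satisfying $\tau_x(1)=1$ and $\tau_x(\mathbb La)=T\,\tau_x(a)$. We will not need any compatibility of $\tau_x$ with $\odot$.

### 2.2. Recovering a Form from its Gauss Sum

**Proposition 2.2.1.** *Let $q$ be a quadratic bundle on $X$, and let $w$ be the Witt index of $q_x$. Then $\tau_x(\phi(q))=T^w$.*

*Proof.* Write $p=q_x$. The substitution $y\mapsto t^{1/2}y$ identifies the twist of $\{p=1\}$ with $\{p=t\}$. We must therefore evaluate $\tau_F$ on
$$\Delta(p)=[p=0]-[p=t].$$

Suppose first that $p=y_1y_2+p'$ has rank $n$. Separating the cases $y_1\neq0$ and $y_1=0$ gives, for every $c\in F$,
$$[p=c]=(\mathbb L-1)\mathbb L^{n-2}+\mathbb L\,[p'=c].$$
Hence $\Delta(p)=\mathbb L\,\Delta(p')$. By the Witt decomposition, we are reduced to showing that $\tau_F(\Delta(p))=1$ when $p$ is anisotropic over $K$.

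In that case, looking at leading coefficients shows that $p(y)$ is non-zero and of even valuation for every non-zero vector $y$ over $F$. Thus $p$ and $p\perp\langle-t\rangle$ are both anisotropic over $F$. Let $Q$ and $Q'$ be their projective quadrics, which may be empty.

By Springer's theorem, an anisotropic form remains anisotropic over extensions of odd degree [La05, Chapter VII]. Lemma 2.1.2 therefore gives $\tau_F([Q])=\tau_F([Q'])=0$. We conclude using
$$\Delta(p)=1+(\mathbb L-1)[Q]-\big([Q']-[Q]\big).\qquad∎$$

**Theorem 2.2.2.** *Let $q$ and $q'$ be constructible forms on $X$. Then $\gamma(q)=\gamma(q')$ in $\mathcal M^{\hat\mu}_X$ if and only if $[q_x]=[q'_x]$ in $\widetilde W(k(x))$ for all $x\in X$.*

*Proof.* One implication is Lemma 1.2.3(2). Conversely, assume that $\gamma(q)=\gamma(q')$. Fix $x$, and restrict to a stratum containing $x$ on which both forms are bundles of constant rank.

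Let $p$ be whichever of $q\perp q'$ and $q\perp q'\perp\langle1\rangle$ has even rank $2r$. By Lemma 1.2.3,
$$\gamma(p)=\gamma(q)\odot\gamma(q')=\gamma(q)\odot\gamma(q)=1,$$
so that $\phi(p)=\mathbb L^r$. Proposition 2.2.1 shows that $p_x$ has Witt index $r$. It is therefore hyperbolic, which gives $[q_x]=[q'_x]$. ∎

**Remark 2.2.3.** The maps $\tau_F$ and $\tau_x$ take values in a domain and turn multiplication by $\mathbb L$ into multiplication by $T$. Therefore Theorems A, B and C remain true after tensoring with $\mathbb Q(\mathbb L)$ over $\mathbb Z[\mathbb L^{\pm1}]$. In particular, the phenomena are not torsion, and they survive the inversion of the classes $\mathbb L^n-1$ used for stacks.

## 3. The Multiplicativity Relation for Double Covers

We now apply these results to the identity $(\star)$, first over a base and then after pushforward to a point.

A $\mu_2$-torsor $P$ determines a quadratic bundle $q_P$ of rank one with $q_P^{-1}(1)=P$, and we have
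$$\Upsilon(P)=\gamma(q_P).$$

### 3.1. Over a Base

**Theorem 3.1.1.** *Let $P$ and $Q$ be $\mu_2$-torsors on $X$, and let $a_x,b_x\in k(x)^\times/k(x)^{\times2}$ be their classes at $x$. Then $(\star)$ holds if and only if the quaternion algebra $(a_x,b_x)$ is split for every $x\in X$.*

*Proof.* The identity $(\star)$ reads $\gamma(\langle1\rangle\perp q_{P\otimes Q})=\gamma(q_P\perp q_Q)$. By Theorem 2.2.2 and Witt cancellation, it holds if and only if $\langle1,a_xb_x\rangle\cong\langle a_x,b_x\rangle$ for all $x$.

These two binary forms have the same discriminant, so they are isometric exactly when $\langle a_x,b_x\rangle$ represents $1$. This is the condition for $(a_x,b_x)$ to split [La05, Chapter III]. ∎

**Example 3.1.2.**

- If $\dim X\le1$, then $(\star)$ holds by Tsen's theorem.
- It fails on $\mathbb G_m^2$ for the covers given by the square roots of the two coordinates.

### 3.2. Over a Point

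Let $E_1$ and $E_2$ be non-isogenous elliptic curves defined over $\overline{\mathbb Q}\subset k$, and let $A=E_1\times E_2$. Let $P$ and $Q$ be the pullbacks to $A$ of non-trivial $\mu_2$-torsors on $E_1$ and $E_2$ respectively. We consider the smooth conic bundle
$$\pi:C=\{q_P(y_1)+q_Q(y_2)=z^2\}\to A .$$

**Proposition 3.2.1.** *We have $[C]\ne(1+\mathbb L)[A]$ in $\mathcal M_k$.*

*Proof.* Such an equality would hold over a finitely generated extension of $\overline{\mathbb Q}$, and hence over $\mathbb C$. We may therefore take $k=\mathbb C$.

The Néron–Severi group of $A$ is generated by the classes $f_1,f_2$ of the two factors, with $f_i^2=0$ and $f_1f_2=1$. The coefficient of $T$ in $\tau_{\mathbb C}((1+\mathbb L)[A])$ is thus $r_1(A)+r_0(A)=3$. We will show that $r_1(C)\le2$.

Let $a,b\in H^1(A,\mathbb F_2)$ be the classes of $P$ and $Q$. They come from the two factors, so $a^2=b^2=0$. By the Künneth formula, $ab$ is not in the span of $f_1$ and $f_2$, and $ab\cdot f_i=0$.

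The bundle $C$ is associated with $P\times_AQ$ through a faithful action of $\mu_2^2$ on $\mathbb P^1$. This action is conjugate to that of the diagonal subgroup of $SO(3)$. Hence $C$ is the sphere bundle of a sum $V$ of three real line bundles, with first Stiefel–Whitney classes $a$, $b$ and $a+b$. Since $\pi^*V\cong\mathbb R\oplus T_{C/A}$, we get
$$c_1(T_{C/A})\equiv\pi^*w_2(V)=\pi^*(a^2+ab+b^2)=\pi^*(ab)\pmod 2.\tag{3}$$
This has two consequences.

- *The bundle $T_{C/A}$ has even degree on every curve $\Gamma\subset C$.* Indeed, the class of $\pi_*\Gamma$ is a combination of $f_1$ and $f_2$, on which $ab$ vanishes.
- *The group $\mathrm{Pic}(C)$ is generated by $\pi^*\mathrm{Pic}(A)$ and $T_{C/A}$.* Otherwise, there would be a line bundle $M$ of degree $1$ on the fibers, and $T_{C/A}\cong M^{\otimes2}\otimes\pi^*D$ for some $D$. The map $\pi^*$ is injective on $H^2(A,\mathbb F_2)$ by the Gysin sequence, so (3) would give $ab\equiv c_1(D)$. This is impossible.

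Modulo the kernel of the intersection pairing, $\mathrm{Pic}(C)/2$ is therefore spanned by $\pi^*f_1$ and $\pi^*f_2$. ∎

**Theorem 3.2.2.** *The pushforward of $\Upsilon(P\otimes Q)-\Upsilon(P)\odot\Upsilon(Q)$ from $A$ to a point is non-zero. Consequently $I_Y\neq0$ for every non-empty $Y$.*

*Proof.* Set $q_0=\langle1\rangle\perp q_{P\otimes Q}$ and $q_1=q_P\perp q_Q$. Multiplying the class in the statement by $\mathbb L$ gives the pushforward of $\phi(q_0)-\phi(q_1)$. We apply the additive map which forgets the actions.

Let $C_i$ be the conic bundle $\{q_i=z^2\}$. By (2), the image of $\phi(q_i)$ is
$$[A]+\mathbb L\,[Q_{q_i}]-[C_i].$$
Both double covers $Q_{q_i}$ are isomorphic to $P\otimes Q$. We have $C_1=C$. The bundle $C_0$ has the section $(1:0:1)$, so it is Zariski locally trivial. The image of the difference is therefore $[C]-(1+\mathbb L)[A]$, which is non-zero by Proposition 3.2.1.

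For the last claim, map $A$ to a closed point of $Y$. ∎

**Remark 3.2.3.** The functions $q_0$ and $q_1$ both have critical locus $A$. They induce the same orientation, because their determinants are isomorphic as quadratic bundles. By Lemma 1.2.2 and Theorem 3.2.2, their vanishing cycles have different pushforwards to a point. Thus the motivic invariant of an oriented critical locus depends on its presentation, even when that locus is an abelian surface.

## 4. Gluing on d-Critical Loci

So far we have shown that vanishing cycles depend on the chart. This does not exclude that some well chosen atlas has matching vanishing cycles. We describe all changes of charts in Section 4.1 and deduce a gluing criterion in Section 4.2. In Section 4.3, we construct oriented d-critical loci for which no atlas works.

### 4.1. Changes of Charts

A d-critical locus [Jo15] is a scheme $X$ with a section $s$ of a certain sheaf $\mathcal S^0_X$, such that $X$ is covered by *charts*. A chart $(U,f)$ identifies an open subscheme $R\subset X$ with $\mathrm{Crit}(f)\subset U$, in such a way that $s|_R$ is $f$ modulo the square of the ideal of $R$. A smooth scheme $X$ has a unique d-critical structure, with chart $(X,0)$.

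An *embedding* $(U,f)\hookrightarrow(W,h)$ is a locally closed embedding, compatible with the identifications, such that $h|_U=f$.

**Proposition 4.1.1** ([Jo15, Section 2.3]). *Let $x$ be a closed point of $X$.*

1. *Any two charts at $x$ embed, after Zariski shrinking around $x$, in a common third chart.*
2. *Let $(U,f)\hookrightarrow(W,h)$ be an embedding of charts at $x$. After Zariski shrinking $U$ around $x$, there are units $a_1,\dots,a_n$ on $U$ and étale maps*
$$W\leftarrow W'\to U\times\mathbb A^n$$
*along which $h$ and $f+\sum a_iz_i^2$ have the same pullback. Moreover, there is a map $U\to W'$ lifting both the embedding and the zero section.*

The *canonical bundle* $K_{X,s}$ is a line bundle on $X_{\mathrm{red}}$ which is identified with $K_U^{\otimes2}$ on each chart. For an embedding as above, the transition map is
$$\omega^{\otimes 2}\mapsto a_1\cdots a_n\,(\omega\wedge dz_1\wedge\dots\wedge dz_n)^{\otimes2}\tag{4}$$
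(see [Jo15, Section 2.4]). An *orientation* is a square root of $K_{X,s}$.

**Definition 4.1.2.** Let $(U,f)$ be a chart with domain $R$. The Hessian of $f$ is a quadratic form on $T_U|_R$. Stratifying $R$ by its rank and dividing by its radical, we obtain a constructible form $H_f$ on $R$.

**Proposition 4.1.3.** *Let $(U,f)$ and $(V,g)$ be two charts. Their overlap is covered by open subsets, each carrying a quadratic bundle $p$ such that*
$$\mathrm{MF}_{V,g}=\mathrm{MF}_{U,f}\odot\gamma(p)$$
*and $[H_{g,y}]=[H_{f,y}]+[p_y]$ in $\widetilde W(k(y))$ for all points $y$ of the subset.*

*Proof.* It is enough to work near a closed point, where both charts embed in a chart $(W,h)$. Let $q=\sum a_iz_i^2$ be the form given by Proposition 4.1.1 for the first embedding.

Vanishing cycles and Hessians are compatible with étale pullback. Pulling them back along $U\to W'$ and using Proposition 1.2.4, we obtain
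$$\mathrm{MF}_{W,h}=\mathrm{MF}_{U,f}\odot\gamma(q),\qquad H_h\cong H_f\perp q .$$
The second embedding gives the same formulas with $(V,g)$ and a form $q'$. By Lemma 1.2.3, the restriction of $q\perp q'$ is a suitable $p$. ∎

### 4.2. The Minimal Motive and the Obstruction Class

The following construction removes the quadratic part of the function at every point. It plays the role of the minimal potential of [KS08].

**Theorem 4.2.1.** *Every d-critical locus $X$, oriented or not, carries a unique class $\mathrm{MF}^{\min}_X\in\mathcal M_X^{\hat\mu}$ such that, for every chart $(U,f)$ with domain $R$,*
$$\mathrm{MF}_{U,f}=\mathrm{MF}_X^{\min}|_R\odot\gamma(H_f).$$

*Proof.* Since $\gamma(H_f)$ is its own inverse, we need the classes $\mathrm{MF}_{U,f}\odot\gamma(H_f)$ to agree on overlaps. With the notations of Proposition 4.1.3, Lemma 1.2.3 gives locally
$$\mathrm{MF}_{V,g}\odot\gamma(H_g)=\mathrm{MF}_{U,f}\odot\gamma(p)\odot\gamma(H_f)\odot\gamma(p)=\mathrm{MF}_{U,f}\odot\gamma(H_f).\qquad∎$$

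The rank of the Hessian jumps, so this class need not be locally a vanishing cycle. The property we are after is the following.

**Definition 4.2.2.** A *gluing* of the vanishing cycles of $X$ is a class $M\in\mathcal M^{\hat\mu}_X$ for which there are charts $(U_\alpha,f_\alpha)$ covering $X$, and quadratic bundles $p_\alpha$ on their domains $R_\alpha$, with
$$M|_{R_\alpha}=\mathrm{MF}_{U_\alpha,f_\alpha}\odot\gamma(p_\alpha).$$

This is weaker than asking for [BJM19, Theorem 5.10] to hold in $\mathcal M^{\hat\mu}_X$. We may choose the atlas, and we may twist by bundles of any rank.

**Construction 4.2.3.** Let $\mathcal W_X$ be the Zariski sheaf of families $w_x\in\widetilde W(k(x))$ which locally come from a quadratic bundle. By Proposition 4.1.3, the differences $[H_{f_\alpha}]-[H_{f_\beta}]$ form a Čech cocycle with values in $\mathcal W_X$. The union of two atlases is an atlas, so its class
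$$o(X)\in H^1(X,\mathcal W_X)$$
depends only on the d-critical locus.

**Corollary 4.2.4.** *If $o(X)=0$, then $X$ admits a gluing. The converse holds if $\mathrm{MF}_X^{\min}$ is not a zero divisor.*

*Proof.* The class $o(X)$ vanishes exactly when there are an atlas and bundles $p_\alpha$ such that the families $[H_{f_\alpha}\perp p_\alpha]$ agree on overlaps. By Theorem 2.2.2, this means that the classes $\gamma(H_{f_\alpha}\perp p_\alpha)$ agree. Both claims now follow from the equality
$$\mathrm{MF}_{U_\alpha,f_\alpha}\odot\gamma(p_\alpha)=\mathrm{MF}_X^{\min}|_{R_\alpha}\odot\gamma(H_{f_\alpha}\perp p_\alpha).\tag{5}$$
For the converse, note that a non-zero-divisor remains one on open subsets, since restriction is the projection onto a factor of the ring. ∎

### 4.3. A Lagrangian Intersection Without Gluing

**Construction 4.3.1.** Let $Z$ be a smooth irreducible variety, and let $q=\sum_{i=1}^ma_iy_i^2$ with $a_i\in\mathcal O(Z)^\times$. Let $u$ be the coordinate on $\mathbb A^1\subset\mathbb P^1$. We consider the two charts
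$$\big(Z\times\mathbb A^1\times\mathbb A^m,\ f=u\,q(y)\big)\qquad\text{and}\qquad\big(Z\times(\mathbb P^1\setminus\{0\}),\ 0\big),$$
with critical loci $X_0$ and $X_\infty$.

Over $u\ne0$, the scheme $X_0$ is the smooth scheme $Z\times\mathbb G_m\times\{0\}$. The two charts therefore glue to a d-critical locus
$$X_q=X_0\cup X_\infty\subset Z\times\mathbb P^1\times\mathbb A^m .$$
As a set, it is the union of $Z\times\mathbb P^1$ and of the cone $\{q=0\}$ placed over $u=0$.

**Lemma 4.3.2.**

1. *If $m$ is even, then $X_q$ is orientable.*
2. *The scheme $X_q$ is the intersection of the zero section of $T^*(Z\times\mathbb P^1\times\mathbb A^m)$ with a smooth closed Lagrangian, which is the graph of $df$ over $u\neq\infty$.*

*Proof.*

1. On the overlap, the second chart embeds in the first, and the transition function (4) is $u^ma_1\cdots a_m$. The canonical bundle is therefore the pullback of $K_{Z\times\mathbb P^1}^{\otimes2}\otimes\mathcal O(m)$, which is a square.
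2. Let $v=1/u$, and let $\xi_i$ be the coordinates dual to the $y_i$. Over $u\neq0$, the graph of $df$ is given by $y_i=v\xi_i/2a_i$, and its covector along $Z\times\mathbb P^1$ is
$$-\sum_i\frac{\xi_i^2}{4a_i}\,dv+v\sum_i\frac{\xi_i^2}{4a_i^2}\,da_i .$$
These expressions are regular at $v=0$. The closure of the graph is therefore smooth, parametrized over $u\ne0$ by $(z,v,\xi)$, and it is Lagrangian by continuity. On this open subset, it meets the zero section along $\{\xi=0\}=X_\infty$. ∎

**Theorem 4.3.3.** *If $q$ is not hyperbolic over $K=k(Z)$, then $X_q$ admits no gluing.*

*Proof.* We first recall the residue maps of Witt groups. For a closed point $\mathfrak p$ of $\mathbb P^1_K$ with uniformizer $\varpi$, the second residue
$$\partial_{\mathfrak p}:W(K(u))\to W(K(\mathfrak p))$$
sends $\langle e\rangle$ to $0$ and $\langle\varpi e\rangle$ to $\langle\bar e\rangle$, for every unit $e$. It factors through $\widetilde W(K(u))$, and it kills every form which extends to a quadratic bundle near $\mathfrak p$. By [Mi70, Theorem 5.3], a class with no residue at any point of $\mathbb A^1_K$ comes from $W(K)$.

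Suppose that $M$ is a gluing, with charts $(U_\alpha,f_\alpha)$ and bundles $p_\alpha$. Let $\eta$ be the generic point of $Z\times\mathbb P^1\subset X_q$, whose residue field is $K(u)$.

On $X_\infty$, the class $\mathrm{MF}^{\min}_{X_q}$ is the unit $\mathbb L^{-(\dim Z+1)/2}$. By (5), the classes $\gamma(H_{f_\alpha}\perp p_\alpha)$ therefore agree on overlaps inside $X_\infty$. Theorem 2.2.2 shows that
$$w=[H_{f_\alpha,\eta}]+[p_{\alpha,\eta}]\in\widetilde W(K(u))$$
is independent of the chart containing $\eta$.

Let $\mathfrak p$ be a closed point of $\mathbb P^1_K$, viewed as a point of $X_q$, and choose $\alpha$ with $\mathfrak p\in R_\alpha$. Every neighborhood of $\mathfrak p$ contains $\eta$. We compare this chart with those of Construction 4.3.1, using Proposition 4.1.3.

- If $\mathfrak p\neq\infty$, we use the first chart, whose Hessian at $\eta$ is $uq$. We find that $w-[uq]$ comes from a quadratic bundle near $\mathfrak p$, so that $\partial_{\mathfrak p}(w-[uq])=0$.
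- If $\mathfrak p=\infty$, we use the second chart, whose Hessian is zero. We find that $\partial_\infty w=0$.

By the first point, $w-[uq]$ comes from $W(K)$, and so has no residue at infinity. Taking $1/u$ as uniformizer, we obtain
$$0=\partial_\infty w=\partial_\infty[uq]=[q]\in W(K).$$
This contradicts the assumption on $q$. ∎

**Example 4.3.4.** Take $Z=\mathbb G_m^n$ with coordinates $b_1,\dots,b_n$, where $n\ge1$, and take the Pfister form
$$q=\langle1,b_1\rangle\otimes\dots\otimes\langle1,b_n\rangle .$$
It is anisotropic over $k(Z)$, by the valuation argument of Proposition 2.2.1 applied to each $b_i$ in turn. Its rank is even, so $X_q$ is orientable and admits no gluing.

- For $n=1$, the function is $u(y_1^2+b_1y_2^2)$ and $X_q$ has dimension $2$.
- For general $n$, replace the second chart by $(X_\infty\times\mathbb A^{2^n},q)$. At every point of the overlap, the two Hessians differ by the $(n+1)$-fold Pfister form $\langle1,u\rangle\otimes q$. They therefore agree modulo the $(n+1)$-th power of the fundamental ideal of the Witt ring.

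Together with Lemma 4.3.2, this proves Theorem C.

**Remark 4.3.5.** Our counterexamples are Lagrangian intersections. We do not know whether $o(X)$ vanishes for moduli schemes of simple sheaves on compact Calabi–Yau threefolds. If it does, Corollary 4.2.4 glues their vanishing cycles without passing to a quotient ring.
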